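\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\fl}[1]{\|#1\|_{\mathrm{flat}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Strain-Gradient Plasticity from Edge Dislocations without Separation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
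We give a short proof of Ginster's theorem that, in the critical regime, the linear elastic energy of planar edge dislocations $\Gamma$-converges to a strain-gradient plasticity functional, with no restriction on the distances between the dislocations.
The lower bound comes from one clustering estimate applied twice. It needs no ball construction, no modification of the strain and no Korn inequality.
We also prove the accompanying compactness theorem.
\end{abstract}
\noindent\textbf{\textit{Keywords:}} $\Gamma$-convergence, plasticity, dislocations, duality\\
\textbf{\textit{Mathematics Subject Classification:}} 49J45, 74C05

\section{Introduction}

Plastic flow in metals is carried by dislocations, and one would like to obtain continuum plasticity from models in which these defects are still counted one by one.
For straight parallel edge dislocations the problem is planar.
The defects are the atoms of a measure $\mu=\sum_i\xi_i\delta_{x_i}$ with weights in a lattice, the elastic strain $\beta$ has circulation $\xi_i$ around $x_i$, and the energy is computed outside cores of radius $\eps$.
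Write $L=|\log\eps|$. In the critical regime the energy is of order $L^2$, and self-energy and interaction energy are comparable.

Garroni, Leoni and Ponsiglione \cite{GLP} showed that the $\Gamma$-limit in this regime is a strain-gradient functional, provided that the dislocations are kept well apart.
De Luca, Garroni and Ponsiglione \cite{DGP} removed the separation for energies of order $L$ by adapting the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}.
The obstacle is that the energy sees only the symmetric part of $\beta$, while Korn's constant degenerates on thin annuli.
Ginster \cite{Gi} settled the critical regime, and his proof is the only one we know.
It runs three successive ball constructions and modifies the strain twice. It then uses further ball constructions, and a dichotomy based on the Korn inequality for incompatible fields from \cite{GLP}, to reach the sharp constant.

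Our proof of his theorem rests on three observations.
\begin{enumerate}
\item An annulus need not be free of cores. We bound its energy from below by testing with a stress field. Such a field can be made to vanish on all cores at a cost of $\eps$ times a power of their number, and this is negligible on every scale $\eps^\alpha$ with $\alpha<1$.
\item The distances between $n$ points occupy at most $2n$ intervals of a geometric scale. A cluster of at most $\delta L$ points, with $\delta$ small, is therefore surrounded by thick annuli on most scales and pays almost its full self-energy. The number of the other clusters is at most $C/L$ times the number of points. Starting from $CL^2$ points and arguing twice, we are left with a bounded number of exceptional clusters.
\item These clusters converge to finitely many points. They can be ignored, because the curl of an $L^2$ field has no atoms.
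\end{enumerate}

Several ingredients come from earlier work.
Sorting clusters by the number of their members, to pass from $L^2$ to $L$ relevant clusters, is Ginster's idea \cite[Proposition 3.1, Step 1]{Gi}.
The collapse of clusters in the flat norm and the splitting of the energy into a near and a far part follow \cite{GLP,DGP,Gi}, and the recovery sequence is a variant of the one in \cite{GLP}.
Test functions that are constant on the cores appear in \cite{GLP}, and Airy functions that are affine on the cores in \cite{CDM}.
A selection of good scales is central to \cite{CGM}, for a different model.
The counting lemma is folklore in metric geometry; a linear bound also follows from \cite{CK}.
The control of the skew part of a strain through estimates of Bourgain and Brezis, which we need only for compactness, goes back to \cite{GLP}; see also \cite{CG}.

Sections \ref{sec:setting} and \ref{sec:outline} give the model and the statements.
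Section \ref{sec:prelim} contains three elementary lemmas, and Section \ref{sec:key} the clustering estimate.
Compactness is proved in Section \ref{sec:comp}. The proof of $\Gamma$-convergence, in Sections \ref{sec:liminf} and \ref{sec:limsup}, does not depend on it.

\subsection{Setting of the Problem}\label{sec:setting}

Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain, and let $\mathbb S=\mathbb Zb_1+\mathbb Zb_2$ with $b_1,b_2\in\R^2$ linearly independent.
The elastic energy density is $W(H)=\frac12\mathcal CH:H$, where $\mathcal C$ is a symmetric linear map on $\R^{2\times2}$ with
\[
c_1|H_\sym|^2\le \mathcal CH:H\le c_2|H_\sym|^2,\qquad c_1,c_2>0.
\]
Let $X(\Omega)$ be the set of finite sums $\sum_i\xi_i\delta_{x_i}$ with $x_i\in\Omega$ and $\xi_i\in\mathbb S$.
For $\mu\in X(\Omega)$ and $\rho>0$, the \emph{cores} are the closed discs of radius $\rho$ around the points of $\supp\mu$, and $\Omega_\rho(\mu)$ is their complement in $\Omega$.
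The class $\AS_\rho(\mu)$ consists of the fields $\beta\in L^2(\Omega;\R^{2\times2})$ that vanish on the cores, are curl-free in $\Omega_\rho(\mu)$, and satisfy
\[
\int_{\partial A}\beta\tau\,d\mathcal H^1=\mu(A)
\]
in the sense of traces, for all smooth open sets $A\subset\Omega$ with $\partial A\subset\Omega_\rho(\mu)$.
Here $\tau$ is the positively oriented unit tangent, and the curl acts on rows.
With $L=|\log\eps|$, set
\[
F_\eps(\mu,\beta)=\frac1{L^2}\Big(\int_\Omega W(\beta)\,dx+|\mu|(\Omega)\Big)\qquad\text{if }\mu\in X(\Omega),\ \beta\in\AS_\eps(\mu),
\]
and $F_\eps=+\infty$ on the rest of $\mathcal M(\Omega;\R^2)\times L^2(\Omega;\R^{2\times2})$. As usual, $\mathcal M$ denotes the finite Radon measures.

\subsection{Outline}\label{sec:outline}

Let $\varphi$ be the relaxed self-energy density defined in \eqref{eq:phi} below. The limit functional is
\[
F(\mu,\beta)=\int_\Omega W(\beta)\,dx+\Phi(\mu),\qquad \Phi(\mu)=\int_\Omega\varphi\Big(\frac{d\mu}{d|\mu|}\Big)\,d|\mu|,
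\]
if $\curl\beta=\mu$, which forces $\mu\in H^{-1}(\Omega;\R^2)$. Otherwise $F(\mu,\beta)=+\infty$.
The flat norm $\fl\mu$ is the supremum of $\int v\cdot d\mu$ over all $1$-Lipschitz maps $v\colon\overline\Omega\to\R^2$ that vanish on $\partial\Omega$.
By the Arzel\`a--Ascoli theorem, weak$*$ convergence in $\mathcal M(\Omega;\R^2)$ implies flat convergence.
For a sequence $\eps_k\to0$ we write $L_k=|\log\eps_k|$.

\begin{definition}\label{def:conv}
The pairs $(\mu_k,\beta_k)$ converge to $(\mu,\beta)$ if $\fl{\mu_k/L_k-\mu}\to0$ and $\beta_k/L_k\rightharpoonup\beta$ in $L^2(\Omega;\R^{2\times2})$.
\end{definition}

The following are Theorems 1.1 and 1.2 of \cite{Gi}.

\begin{theorem}\label{thm:main}
With respect to this convergence, $F_\eps$ $\Gamma$-converges to $F$ as $\eps\to0$.
\end{theorem}

\begin{theorem}\label{thm:comp}
Let $\eps_k\to0$ and $\sup_kF_{\eps_k}(\mu_k,\beta_k)<\infty$.
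There are $\mu\in\mathcal M(\Omega;\R^2)$, $\beta\in L^2(\Omega;\R^{2\times2})$ and skew-symmetric matrices $S_k$ such that, along a subsequence,
\begin{enumerate}[label=(\roman*)]
\item $\mu_k/L_k\to\mu$ in the flat norm;
\item $L_k^{-1}(\beta_k-S_k)\1_{\Omega_{\eps_k^\gamma}(\mu_k)}\rightharpoonup\beta$ in $L^2(U;\R^{2\times2})$ for all $0<\gamma<1$ and $U\Subset\Omega$;
\item $(\beta_k)_\sym/L_k\rightharpoonup\beta_\sym$ in $L^2(\Omega;\R^{2\times2})$;
\item $\curl\beta=\mu$.
\end{enumerate}
Along this subsequence, $\liminf_kF_{\eps_k}(\mu_k,\beta_k)\ge F(\mu,\beta)$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only textbook analysis. For Theorem \ref{thm:comp} we also use one result of \cite{BB}, stated in Section \ref{sec:comp}. Neither proof needs $\Omega$ to be simply connected.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Put $x^\perp=(-x_2,x_1)$ and $\nabla^\perp h=(\nabla h)^\perp$. For a vector field $v$, let $Dv$ be the matrix with rows $(\partial_2v_i,-\partial_1v_i)$. Then
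\begin{equation}\label{eq:D}
\langle\curl\beta,v\rangle=\int\beta:Dv\,dx,\qquad
\beta:Dv=\beta_\sym:Dv-\omega\dv v,\qquad \omega=\tfrac12(\beta_{12}-\beta_{21}).
\end{equation}
In particular, $Dv$ is symmetric exactly where $\dv v=0$.
For symmetric $\sigma$ let $W^*(\sigma)=\frac12\mathcal C^{-1}\sigma:\sigma$, the inverse being taken on symmetric matrices. For every matrix $H$,
\begin{equation}\label{eq:young}
W(H)\ge H:\sigma-W^*(\sigma),\quad\text{with equality if }\sigma=\mathcal CH.
\end{equation}
We fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ near $\overline B_1$, and set $\chi_t(x)=\chi(x/t)$.
In this section, constants $C$ depend only on $\mathcal C$ and $\mathbb S$.

\subsection{The Self-Energy}

The strain of a single dislocation with Burgers vector $\xi\in\R^2$ is the solution $\eta_\xi$ of
\[
\curl\eta_\xi=\xi\delta_0,\qquad\dv\mathcal C\eta_\xi=0\qquad\text{in }\mathcal D'(\R^2)
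\]
that is smooth away from $0$ and homogeneous of degree $-1$. It is linear in $\xi$.
(It is obtained by Fourier transform, since $H\mapsto(Hk^\perp,(\mathcal CH)k)$ is invertible for $k\ne0$.)
The self-energy and its relaxation are
\begin{equation}\label{eq:phi}
\begin{aligned}
\psi(\xi)&=\int_{\partial B_1}W(\eta_\xi)\,d\mathcal H^1,\\
\varphi(\xi)&=\inf\Big\{\sum_{i=1}^nt_i\psi(\xi_i):\ n\in\mathbb N,\ t_i\ge0,\ \xi_i\in\mathbb S,\ \sum_{i=1}^nt_i\xi_i=\xi\Big\}.
\end{aligned}
\end{equation}
Thus $\int_{B_R\setminus B_r}W(\eta_\xi)\,dx=\psi(\xi)\log(R/r)$.
These are the densities of \cite{GLP,Gi}. The equivalent description of $\psi$ by a cell problem \cite[Corollary 6 and Remark 7]{GLP} will not be needed.

The quadratic form $\psi$ is positive definite. Indeed, if $\psi(\xi)=0$, then $\eta_\xi$ is skew and curl-free away from $0$, hence constant, hence zero.
Since $\mathbb S$ is discrete, $|\xi|\le C\psi(\xi)$ on $\mathbb S$.
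It follows that $\varphi$ is positively $1$-homogeneous and subadditive, that $|\xi|/C\le\varphi(\xi)\le C|\xi|$, and that $\varphi\le\psi$ on $\mathbb S$. Also
\begin{equation}\label{eq:count}
\#\supp\nu+|\nu|(\Omega)\le C\,\Phi(\nu)\le C^2|\nu|(\Omega)\qquad\text{for }\nu\in X(\Omega).
\end{equation}

Our test fields are obtained by truncating the Airy function of $\mathcal C\eta_\xi$.

\begin{lemma}\label{lem:airy}
For $\xi\in\R^2$ and $m\ge4$ there is a divergence-free $v\in C_c^\infty(B_m;\R^2)$, constant on $B_1$, such that $\|\nabla v\|_\infty\le C|\xi|$ and
\[
\xi\cdot v(0)-\int W^*(Dv)\,dx\ge(\log m-C)\,\psi(\xi).
\]
\end{lemma}

\begin{proof}
The field $\mathcal C\eta_\xi$ is symmetric and divergence-free in the whole plane, so $\mathcal C\eta_\xi=D\nabla^\perp h$ for some $h$.
Away from $0$, the function $h$ is smooth and $|\nabla^2h|\le C|\xi|/|x|$.
Let $a_t$ be its first-order Taylor polynomial at a point of $\partial B_t$. Then $|h-a_t|+t|\nabla(h-a_t)|\le C|\xi|t$ on $B_{2t}\setminus B_t$. Set
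\[
v=\nabla^\perp\big(\chi_{m/2}\,(h-a_{m/2})-\chi_1\,(h-a_1)\big).
\]
This field is constant on $B_1$ and satisfies $|\nabla v|\le C|\xi|/|x|$. On $B_{m/2}\setminus B_2$ we have $Dv=\mathcal C\eta_\xi$.
The two remaining annuli have ratio $2$, so by \eqref{eq:D} and \eqref{eq:young},
\[
\xi\cdot v(0)-\int W^*(Dv)\,dx=\int\big(\eta_\xi:Dv-W^*(Dv)\big)\,dx\ge\psi(\xi)\log\frac m4-C|\xi|^2.\qedhere
\]
\end{proof}

\subsection{Testing across the Cores}

Let $\beta\in\AS_\rho(\mu)$. If $v\in C_c^\infty(\Omega;\R^2)$ is constant near each core, then
\begin{equation}\label{eq:weak}
\int\beta:Dv\,dx=\int v\cdot d\mu;
\end{equation}
compare \cite[Remark 1]{GLP}.
To see this, apply the circulation condition for the $i$-th row to $\{v_i>t\}$ for regular values $t>0$, and with the opposite sign to $\{v_i<t\}$ for regular values $t<0$. Then integrate in $t$ by the coarea formula.
The next lemma shows that \eqref{eq:weak} nearly holds for other fields too, however the cores are arranged.

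\begin{lemma}\label{lem:test}
Let $\mu\in X(\Omega)$, $\beta\in\AS_\rho(\mu)$ and $N\ge\max\{1,\#\supp\mu,|\mu|(\Omega)\}$.
Let $v\in C_c^\infty(\R^2;\R^2)$, and assume that the open $6N\rho$-neighbourhood $V$ of $\supp v$ lies in $\Omega$. Then
\[
\Big|\int\beta:Dv\,dx-\int v\cdot d\mu\Big|\le CN^3\rho\,\|\nabla v\|_\infty\big(1+\|\beta\|_{L^2(V)}\big).
\]
If $\dv v=0$ within distance $6N\rho$ of $\supp\mu$, then $\beta$ can be replaced by $\beta_\sym$ on the right.
\end{lemma}

\begin{proof}
We may assume $\|\nabla v\|_\infty=1$.
Let $A$ be a connected component of $\bigcup_{x\in\supp\mu}B_{3\rho}(x)$ that meets $\supp v$. Its diameter is at most $6N\rho$, so $A\subset V$.
Mollify the indicator function of $\bigcup_{x\in A\cap\supp\mu}B_{2\rho}(x)$ on the scale $\rho/2$.
This gives $\theta\in C_c^\infty(A)$, equal to $1$ near the cores in $A$, with $|\nabla^j\theta|\le C\rho^{-j}$ for $j\le2$.
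Pick $z\in A\cap\supp\mu$ and set
\[
u=v-v(z),\qquad h(x)=\int_0^1u\big(z+t(x-z)\big)\cdot(x-z)^\perp\,dt,\qquad w_A=\theta u+h\nabla^\perp\theta .
\]
On $B_{6N\rho}(z)\supset A$ we have $|u|+|\nabla h|\le CN\rho$ and $|h|\le CN^2\rho^2$.
Hence the sum $w=\sum_Aw_A$ satisfies $|w|\le CN^2\rho$ and $|\nabla w|\le CN^2$, and its support has area at most $CN\rho^2$.
Since $v-w$ is constant near each core, \eqref{eq:weak} gives
\[
\int\beta:Dv\,dx-\int v\cdot d\mu=\int\beta:Dw\,dx-\int w\cdot d\mu,
\]
and the estimate follows from the Cauchy--Schwarz inequality.
If $\dv v=0$ on $B_{6N\rho}(z)$, then $u=\nabla^\perp h$ there by Poincar\'e's lemma. In that case $w_A=\nabla^\perp(\theta h)$, so $Dw_A$ is symmetric.
\end{proof}

\subsection{Counting Scales}

Let $r_j=r_0M^j$ with $r_0>0$ and $M\ge3$. Call an integer $j\ge0$ \emph{free} for a finite set $Z\subset\R^2$ if no distance between points of $Z$ lies in $[r_j,r_{j+1})$.
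In that case $|x-y|<r_j$ is an equivalence relation on $Z$.
Its classes, the \emph{$j$-groups}, have diameter less than $r_j$ and mutual distances at least $r_{j+1}$.

\begin{lemma}\label{lem:scales}
All but at most $2\,\#Z$ indices are free for $Z$.
\end{lemma}

\begin{proof}
Let $P(r)$ be the largest cardinality of a subset of $Z$ whose points have mutual distances at least $r$. The function $P$ is nonincreasing.
Suppose that $x,y\in Z$ have distance $d\in[r_j,r_{j+1})$.
A set realizing $P(3d)$ has at most one point in $B_d(x)\cup B_d(y)$. Removing that point and adding $x$ and $y$ shows that $P(d)\ge P(3d)+1$.
Hence $P(r_j)-P(r_{j+2})\ge1$ whenever $j$ is not free. The sum of these differences over all $j\ge0$ is at most $P(r_0)+P(r_1)\le2\,\#Z$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{The Main Ingredient for Lower Bounds}\label{sec:key}

In this subsection we assume $F_\eps(\mu,\beta)\le K$.
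Constants $C$, and the meaning of ``$\eps$ small'', may now depend on $K$ and on the other fixed parameters, but not on $\mu$ or $\beta$. Thus
\[
\#\supp\mu+|\mu|(\Omega)\le CL^2,\qquad\|\beta_\sym\|_{L^2(\Omega)}\le CL.
\]
Call $v\in C_c^\infty(\Omega;\R^2)$ \emph{allowed} if $v=0$ within distance $\eps L^3$ of $\partial\Omega$ and $\dv v=0$ within distance $\eps L^3$ of $\supp\mu$.
For such $v$ and small $\eps$, Lemma \ref{lem:test} applies with an error of at most $C\eps L^7\|\nabla v\|_\infty$.
Consequently, if $0<\alpha<1$ and $\eps$ is small, then
\begin{equation}\label{eq:star}
\Big|\int\beta:Dv\,dx-\int v\cdot d\nu\Big|\le2\eps^\alpha\|\nabla v\|_\infty
\quad\text{whenever $v$ is allowed and }\fl{\nu-\mu}\le\eps^\alpha .
\end{equation}
We may therefore simplify the measure and leave the strain as it is.
Call $\nu\in X(\Omega)$ an \emph{$\alpha$-approximation} of $\mu$ if
\[
\supp\nu\subset\supp\mu,\qquad|\nu|(\Omega)\le|\mu|(\Omega),\qquad\fl{\nu-\mu}\le\eps^\alpha .
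\]

\begin{proposition}\label{prop:step}
Let $0<\gamma<\alpha<1$ and $0<\kappa<\alpha-\gamma$, and let $\eps$ be small.
For every $\alpha$-approximation $\nu$ of $\mu$ there are $\lambda,\zeta\in X(\Omega)$ with disjoint supports such that $\lambda+\zeta$ is a $\gamma$-approximation of $\mu$,
\begin{equation}\label{eq:good}
\kappa L\,\Phi(\lambda)\le\int_{\Omega\setminus\Omega_{\eps^\gamma}(\mu)}W(\beta)\,dx,
\end{equation}
and $\#\supp\zeta\le CL^{-1}\,\#\supp\nu$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Collapsing the clusters.}
Let $R=\eps^\gamma L^{-5}$. The connected components $A$ of $\bigcup_{x\in\supp\nu}B_R(x)$ have diameter at most $CL^2R$.
Put $Z_A=A\cap\supp\nu$, pick $x_A\in Z_A$, and set
\[
\nu'=\sum_{A\subset\Omega}\nu(A)\,\delta_{x_A}.
\]
The omitted components meet $\partial\Omega$, where the test functions of the flat norm vanish.
Hence $\fl{\nu'-\nu}\le CL^2R\,|\nu|(\Omega)\le C\eps^\gamma/L$, and $\nu'$ is a $\gamma$-approximation of $\mu$ for small $\eps$.

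\medskip\noindent
\textbf{Step 2.} \emph{The energy of one cluster.}
Fix $M\ge16$. Let $r_j=\eps^\alpha M^j$, and let $J$ be the largest integer with $r_J\le R$. Then
\begin{equation}\label{eq:J}
J\log M=(\alpha-\gamma+o(1))\,L\qquad\text{as }\eps\to0.
\end{equation}
Consider a component $A\subset\Omega$, an index $j<J$ that is free for $Z_A$, and a $j$-group $G$. Pick $z\in G$ and put
\[
\xi=\nu(G)\in\mathbb S,\qquad T_{j,G}=\{x:\ 2r_j<|x-z|<r_{j+1}/2\}\subset A.
\]
Take the field of Lemma \ref{lem:airy} for $\xi$ and $m=M/4$, and let $v$ be its composition with $x\mapsto(x-z)/(2r_j)$. This rescaling does not change $\int W^*(Dv)\,dx$.
The field $v$ is allowed, since it is divergence-free and supported in $B_{R/2}(z)$, while $B_R(z)\subset\Omega$.
Its gradient vanishes outside $T_{j,G}$ and is bounded by $C|\xi|\eps^{-\alpha}$.
It equals $v(z)$ on $G$ and vanishes at all other atoms of $\nu$.
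By \eqref{eq:young}, \eqref{eq:star}, Lemma \ref{lem:airy} and the inequality $|\xi|\le C\psi(\xi)$,
\begin{equation}\label{eq:annulus}
\int_{T_{j,G}}W(\beta)\,dx\ge\xi\cdot v(z)-C|\xi|-\int W^*(Dv)\,dx\ge(\log M-C_0)\,\psi(\xi).
\end{equation}
Here $C_0$ depends only on $\mathcal C$ and $\mathbb S$. We require $\log M>C_0$.

The annuli $T_{j,G}$ are pairwise disjoint.
For equal $j$, their centres are at least $r_{j+1}$ apart. For different $j$, note that $r_j<\dist(\cdot,Z_A)<r_{j+1}$ on $T_{j,G}$.
Moreover, $\sum_G\psi(\nu(G))\ge\varphi(\nu(A))$ for each free $j$, by \eqref{eq:phi}.
Summing \eqref{eq:annulus} and using Lemma \ref{lem:scales}, we obtain
\begin{equation}\label{eq:cluster}
\int_AW(\beta)\,dx\ge(J-2\,\#Z_A)(\log M-C_0)\,\varphi(\nu(A)).
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{Small and large clusters.}
Choose $M$ large and $\delta>0$ small, independently of $\eps$, so that
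\[
(1-2\delta)\Big(1-\frac{C_0}{\log M}\Big)(\alpha-\gamma)>\kappa.
\]
Let $\lambda$ be the part of $\nu'$ that comes from components with $\#Z_A\le\delta J$, and let $\zeta=\nu'-\lambda$.
Summing \eqref{eq:cluster} over these components and using \eqref{eq:J} gives \eqref{eq:good}.
The number of the other components is at most $\#\supp\nu/(\delta J)\le CL^{-1}\#\supp\nu$.
\end{proof}

\begin{proposition}\label{prop:twice}
Let $0<\gamma<1$ and $0<\kappa<1-\gamma$, and let $\eps$ be small.
There are $\lambda,\zeta\in X(\Omega)$ with disjoint supports such that $\lambda+\zeta$ is a $\gamma$-approximation of $\mu$, inequality \eqref{eq:good} holds, and
\[
|\lambda|(\Omega)\le CL,\qquad\#\supp\zeta\le C.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:count}, inequality \eqref{eq:good} always implies $\#\supp\lambda+|\lambda|(\Omega)\le CL$.
Choose $\gamma+\kappa<\alpha<\alpha'<1$.
The measure $\mu$ is an $\alpha'$-approximation of itself and has at most $CL^2$ atoms.
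Proposition \ref{prop:step}, with the exponents $\alpha<\alpha'$ and the factor $(\alpha'-\alpha)/2$, therefore yields an $\alpha$-approximation $\nu$ with at most $CL$ atoms in total.
Now apply Proposition \ref{prop:step} to $\nu$, with the exponents $\gamma<\alpha$ and the factor $\kappa$.
\end{proof}

\subsection{Compactness}\label{sec:comp}

We use the main theorem of Bourgain and Brezis \cite{BB} in the plane:
\emph{for every bounded, connected Lipschitz domain $U\subset\R^2$ there is a constant $c_U$ such that each $g\in L^2(U)$ with mean zero is the divergence of some $u\in H_0^1(U;\R^2)$ with $\|u\|_\infty+\|\nabla u\|_2\le c_U\|g\|_2$.}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We omit the index $k$ in the first two steps, where $0<\gamma<1$ is fixed.

\medskip\noindent
\textbf{Step 1.} \emph{There is $\nu\in X(\Omega)$ with $\fl{\nu-\mu}\le\eps^\gamma$ and $|\nu|(\Omega)\le CL$.}
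Take $\alpha\in(\gamma,1)$ and an $\alpha$-approximation $\lambda+\zeta$ from Proposition \ref{prop:twice}.
By Lemma \ref{lem:scales} with $M=4$, there is $r\in[\eps^\alpha,C\eps^\alpha]$ such that $\supp\zeta$ splits into groups $G$ of diameter less than $r$ and mutual distances at least $4r$.
Pick $z_G\in G$ and set
\[
\nu=\lambda+\sum_{G:\ B_{4r}(z_G)\subset\Omega}\zeta(G)\,\delta_{z_G}.
\]
Then $\fl{\nu-\mu}\le\eps^\alpha+CrL^2\le\eps^\gamma$ for small $\eps$.
For a group $G$ in this sum and a unit vector $p$, consider the allowed field
\[
v(x)=\nabla^\perp\big(\chi_r(x-z_G)\ p\cdot(x-z_G)^\perp\big).
\]
It equals $p$ on $G$, vanishes on the other groups, and satisfies $\|v\|_\infty+\|\nabla v\|_2+r\|\nabla v\|_\infty\le C$. By \eqref{eq:star},
\[
|p\cdot\zeta(G)|\le C\big(\|\beta_\sym\|_2+|\lambda|(\Omega)+1\big)\le CL.
\]
There are at most $C$ groups, so $|\nu|(\Omega)\le CL$.

\medskip\noindent
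\textbf{Step 2.} \emph{The skew part.}
Let $U\Subset\Omega$ be a connected Lipschitz domain and $V=U\cap\Omega_{\eps^\gamma}(\mu)$. Let $\omega$ be as in \eqref{eq:D}, and let $\omega_V$ be its mean over $V$. We claim that
\begin{equation}\label{eq:skew}
\|\omega-\omega_V\|_{L^2(V)}\le C(1+c_U)L
\end{equation}
for $\eps$ small depending on $U$, with $C$ independent of $U$.
By density it suffices to bound $|\int\omega g\,dx|$ for $g\in C_c^\infty(V)$ with mean zero and $\|g\|_2\le1$.
Let $\theta$ be a radial mollifier on the scale $r=\eps^\gamma/2$. Let $u$ be the Bourgain--Brezis field for $g$ in $U$, extended by zero, and let $h$ be the Newtonian potential of $g$, so that $\Delta h=g$. Set
\[
v=u*\theta,\qquad w=\nabla(h-h*\theta).
\]
Then $\dv v=g*\theta$ and $\dv w=g-g*\theta$.

The field $v$ is allowed, because $g*\theta$ vanishes within distance $r$ of $\supp\mu$. It satisfies $\|v\|_\infty+\|\nabla v\|_2+r\|\nabla v\|_\infty\le Cc_U$.
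So Step 1 and \eqref{eq:star} give $|\int\beta:Dv\,dx|\le Cc_UL$.
By the mean value property, $w$ vanishes at distance more than $r$ from $\supp g$.
Thus $w\in C_c^\infty(\Omega_\eps(\mu);\R^2)$ and $\int\beta:Dw\,dx=0$. As $w$ is a compactly supported gradient, $\|\nabla w\|_2=\|\dv w\|_2\le2$.
Now \eqref{eq:skew} follows from
\[
\int\omega g\,dx=\int\beta_\sym:D(v+w)\,dx-\int\beta:Dv\,dx .
\]

\medskip\noindent
\textbf{Step 3.} \emph{Passing to the limit.}
By Step 1 and weak$*$ compactness, (i) holds along a subsequence for some finite measure $\mu$.
Fix a disc $B\Subset\Omega$, and let $S_k$ be the mean of the skew part of $\beta_k$ over $V_k=B\cap\Omega_{\eps_k^{1/2}}(\mu_k)$. Put
\[
\beta_k^\gamma=(\beta_k-S_k)\1_{\Omega_{\eps_k^\gamma}(\mu_k)}\in\AS_{\eps_k^\gamma}(\mu_k).
\]
If $U\supset B$, the set $V$ of Step 2 meets $V_k$ in a set whose area tends to $|B|$. By \eqref{eq:skew} for both sets, the two means differ by $O(L_k)$.
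Hence $\beta_k^\gamma/L_k$ is bounded in $L^2_{\mathrm{loc}}(\Omega)$ for every $\gamma$.

Pass to a subsequence with $\beta_k^{1/2}/L_k\rightharpoonup\beta$ in $L^2_{\mathrm{loc}}(\Omega)$.
Two bounded sequences in $L^2$ that differ only on sets of vanishing area have the same weak limits.
This gives (ii) for all $\gamma$. It also gives (iii), since $(\beta_k)_\sym/L_k$ is bounded in $L^2(\Omega)$.
Lemma \ref{lem:test}, applied to $\beta_k^{1/2}$ with $\rho=\eps_k^{1/2}$ and a fixed $v\in C_c^\infty(\Omega;\R^2)$, gives (iv).

\medskip\noindent
\textbf{Step 4.} \emph{Integrability up to the boundary.}
We know that $\beta_\sym\in L^2(\Omega)$. Let $\omega$ now belong to the limit $\beta$.
By \eqref{eq:skew} with $\gamma=\frac12$ and weak lower semicontinuity, $\|\omega-\omega_U\|_{L^2(U)}\le C(1+c_U)$ for all connected Lipschitz domains $U\Subset\Omega$.
In suitable coordinates centred at a boundary point, $\Omega$ is locally the region above a Lipschitz graph $y_2=\ell(y_1)$. For small $s$ let
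\[
U_t=\{y:\ |y_1|<s,\ t<y_2-\ell(y_1)<t+s\}.
\]
For $0<t<s/2$ these sets are compactly contained in $\Omega$. They are translates of one another, so $c_{U_t}$ does not depend on $t$.
They contain a common disc, so the means $\omega_{U_t}$ stay bounded.
Fatou's lemma gives $\omega\in L^2(U_0)$. Since $\partial\Omega$ is compact, $\beta\in L^2(\Omega;\R^{2\times2})$.

The last assertion of the theorem is part of Proposition \ref{prop:liminf} below.
\end{proof}

\subsection{The $\liminf$-inequality}\label{sec:liminf}

\begin{proposition}\label{prop:liminf}
Let $\eps_k\to0$ and $(\mu,\beta)\in\mathcal M(\Omega;\R^2)\times L^2(\Omega;\R^{2\times2})$.
Assume that $(\mu_k,\beta_k)$ converges to $(\mu,\beta)$ as in Definition \ref{def:conv}, or that (i), (iii) and (iv) of Theorem \ref{thm:comp} hold. Then
\[
\liminf_{k\to\infty}F_{\eps_k}(\mu_k,\beta_k)\ge F(\mu,\beta).
\]
\end{proposition}

\begin{proof}
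We may assume that the energies are bounded and converge.
In both cases $\curl\beta=\mu$. In the first case this follows from Lemma \ref{lem:test} with $\rho=\eps_k$ and a fixed $v$, since $\|\beta_k\|_2\le CL_k$.
Consequently $\mu$ has no atoms: for $z\in\Omega$,
\[
|\mu(\{z\})|=\lim_{r\to0}\Big|\int\chi_r(x-z)\,d\mu(x)\Big|\le C\lim_{r\to0}\|\beta\|_{L^2(B_{2r}(z))}=0.
\]

Fix $0<\kappa<1$ and $0<\gamma<1-\kappa$, and take $\lambda_k,\zeta_k$ from Proposition \ref{prop:twice}.
Along a subsequence, $\lambda_k/L_k$ converges weakly$*$ to a measure $\lambda$, and the supports of the $\zeta_k$ accumulate only at a finite set $\Sigma\subset\overline\Omega$.
Since $\fl{\lambda_k+\zeta_k-\mu_k}\to0$, we have $\lambda=\mu$ on $\Omega\setminus\Sigma$.
As $\mu$ does not charge $\Sigma$, Reshetnyak's lower semicontinuity theorem and \eqref{eq:good} give
\[
\kappa\,\Phi(\mu)\le\kappa\,\Phi(\lambda)\le\liminf_{k\to\infty}\frac1{L_k^2}\int_{\Omega\setminus\Omega_{\eps_k^\gamma}(\mu_k)}W(\beta_k)\,dx .
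\]
The area of $\Omega\setminus\Omega_{\eps_k^\gamma}(\mu_k)$ is at most $CL_k^2\eps_k^{2\gamma}$, which tends to zero. So $L_k^{-1}(\beta_k)_\sym\1_{\Omega_{\eps_k^\gamma}(\mu_k)}\rightharpoonup\beta_\sym$ in $L^2(\Omega)$, and by convexity
\[
\int_\Omega W(\beta)\,dx\le\liminf_{k\to\infty}\frac1{L_k^2}\int_{\Omega_{\eps_k^\gamma}(\mu_k)}W(\beta_k)\,dx .
\]
Add the two inequalities and let $\kappa\to1$.
\end{proof}

\subsection{The $\limsup$-inequality}\label{sec:limsup}

In \cite{Gi} the upper bound is quoted from \cite[Theorem 12]{GLP}, since separated dislocations suffice for it. We include a construction for completeness.

\begin{proposition}\label{prop:limsup}
Let $\eps_k\to0$ and $(\mu,\beta)\in\mathcal M(\Omega;\R^2)\times L^2(\Omega;\R^{2\times2})$. There are pairs $(\mu_k,\beta_k)$ that converge to $(\mu,\beta)$ and satisfy $\limsup_kF_{\eps_k}(\mu_k,\beta_k)\le F(\mu,\beta)$.
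\end{proposition}

\begin{proof}
We may assume $\curl\beta=\mu$.
For $g\in H^{-1}(\Omega;\R^2)$ put $\mathcal Rg=Du$, where $u\in H_0^1(\Omega;\R^2)$ solves $-\Delta u=g$. Then $\mathcal R\colon H^{-1}\to L^2$ is bounded and $\curl\mathcal Rg=g$.

\medskip\noindent
\textbf{Step 1.} \emph{Bounded densities.}
Suppose that $\mu=\sum_{i=1}^n\xi_if_i\,dx$, where $\xi_i\in\mathbb S$ and the $f_i\ge0$ are bounded with compact support in $\Omega$. Put $E=\sum_i\psi(\xi_i)\int f_i\,dx$.

Tile the plane by squares $Q$ of side $L_k^{-1/4}$. In each $Q$, and for each $i$, place $\lfloor L_k\int_Qf_i\,dx\rfloor$ points $z$ with weight $\xi_z=\xi_i$.
Each square receives at most $CL_k|Q|$ points. We can therefore arrange that the discs $B_{2r}(z)$ are disjoint and lie in $\Omega$, where $r=cL_k^{-1/2}$ and $c>0$ is small.
Rounding loses $O(L_k^{1/2})$ points, so $\mu_k=\sum_z\xi_z\delta_z$ satisfies $|\mu_k|(\Omega)\le CL_k$ and $\mu_k/L_k\overset*\rightharpoonup\mu$.

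The field $s_k=\sum_z(\chi_r\eta_{\xi_z})(\cdot-z)$ has $\curl s_k=\mu_k-g_k$. Here $g_k$ is supported in the discs, $|g_k|\le Cr^{-2}\le CL_k$, and $\int_{B_{2r}(z)}g_k\,dx=\xi_z$.
Thus $g_k/L_k\to\mu$ weakly in $L^2$, and hence strongly in $H^{-1}$. Set
\[
\beta_k=\big(L_k\beta+s_k+\mathcal R(g_k-L_k\mu)\big)\1_{\Omega_{\eps_k}(\mu_k)} .
\]
The field in parentheses has curl $\mu_k$, so $\beta_k\in\AS_{\eps_k}(\mu_k)$ by Stokes' theorem.
With $e_k=L_k^{-1}s_k\1_{\Omega_{\eps_k}(\mu_k)}$ we have $\beta_k/L_k-\beta-e_k\to0$ in $L^2$. For large $k$,
\[
\int_\Omega W(e_k)\,dx\le\frac1{L_k^2}\sum_z\psi(\xi_z)\log\frac{2r}{\eps_k}\le E,\qquad\|e_k\|_2^2\le C_1E,\qquad\|e_k\|_1\le Cr,
\]
where $C_1$ depends only on $\mathcal C$. So $e_k\rightharpoonup0$ in $L^2$, and $(\mu_k,\beta_k)$ converges to $(\mu,\beta)$. Expanding the squares gives
\begin{equation}\label{eq:upper}
\limsup_kF_{\eps_k}(\mu_k,\beta_k)\le\int_\Omega W(\beta)\,dx+E,\qquad
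\limsup_k\|\beta_k/L_k\|_2^2\le\|\beta\|_2^2+C_1E.
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{Approximation.}
Now let $\mu$ be general, and put $d=\dist(\cdot,\partial\Omega)$. Take $\theta_t\in C_c^\infty(\Omega;[0,1])$ with $\theta_t=1$ on $\{d\ge t\}$ and $|\nabla\theta_t|\le C/t$.
For $v\in C_c^\infty(\Omega;\R^2)$, Hardy's inequality $\|v/d\|_2\le C\|\nabla v\|_2$ yields
\[
\Big|\int(1-\theta_t)v\cdot d\mu\Big|=\Big|\int\beta:D\big((1-\theta_t)v\big)\,dx\Big|\le C\|\beta\|_{L^2(\{d<t\})}\|\nabla v\|_2 .
\]
Hence $\theta_t\mu\to\mu$ in $H^{-1}$ as $t\to0$, and $\Phi(\theta_t\mu)\le\Phi(\mu)$.
Mollify $\theta_t\mu$, which does not increase $\Phi$ by Jensen's inequality.
Approximate the resulting density uniformly by a compactly supported function with finitely many values, and decompose each value almost optimally in \eqref{eq:phi}.

This produces measures $\mu^j$ as in Step 1, with $\mu^j\to\mu$ in $H^{-1}$, hence in the flat norm, and $\limsup_jE^j\le\Phi(\mu)$.
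The fields $\beta^j=\beta+\mathcal R(\mu^j-\mu)$ have curl $\mu^j$ and converge to $\beta$ in $L^2$.
Apply Step 1 to each $(\mu^j,\beta^j)$. By the second bound in \eqref{eq:upper}, the rescaled strains eventually lie in a ball of $L^2$ that does not depend on $j$.
The weak topology is metrizable on this ball, so a diagonal sequence has the required properties.
\end{proof}

Propositions \ref{prop:liminf} and \ref{prop:limsup} together prove Theorem \ref{thm:main}.

\end{document}
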